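\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\gS}{g_{\mathbb S}}
\newcommand{\bg}{\mathbf g}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Infinitely many black holes]{Infinitely many black holes from smooth vacuum initial data on a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed manifold of dimension $n\geq 3$, we construct smooth vacuum initial data with positive cosmological constant whose maximal development contains infinitely many black holes and infinitely many separate expanding regions. Each of these is isometric to the corresponding part of a Schwarzschild--de Sitter spacetime. On $\mathbb S^1\times\Sp$ the data can be taken arbitrarily close to Nariai data, with black holes and expanding regions placed along the circle in any prescribed order. This answers a question of Beyer. We glue nearly extremal Schwarzschild--de Sitter data into the Nariai spacetime at later and later times and evolve backwards. The main tool is a localized gluing theorem which requires no matching of charges when no Killing field is causal throughout the gluing region.
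\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We construct smooth initial data sets on closed manifolds which evolve, under the Einstein vacuum equation with cosmological constant $\Lambda>0$, into infinitely many black holes. The construction bears on the final state problem for cosmological spacetimes and on the instability of the Nariai solution (see Section~\ref{sec:motivation}).

Throughout, $n\geq3$ is the space dimension, $\gS$ is the unit round metric on $\Sp$, and we scale so that $\Lambda=\frac{n-1}2$. The vacuum equation is then $\Ric(\bg)=\bg$. We work with two explicit solutions. The first is the \emph{Nariai metric}
\[
\bg_*=\frac{-d\tau^2+dx^2}{\cos^2\tau}+r_*^2\,\gS,\qquad |\tau|<\frac\pi2,\qquad r_*=\sqrt{n-2},
\]
where $x$ ranges over a line or a circle. The second is the \emph{Schwarzschild--de Sitter} (SdS) metric
\[
-V_m\,dt^2+V_m^{-1}dr^2+r^2\gS,\qquad V_m(r)=1-\frac{2m}{r^{n-2}}-\frac{r^2}n .
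\]
For $0<m<m_*:=r_*^{n-2}/n$, the function $V_m$ has two positive zeros $r_b<r_c$. We write $M_m$ for the simply connected maximal extension. It is globally hyperbolic, and contains an alternating sequence of bifurcation spheres of \emph{black hole type} ($r=r_b$) and of \emph{cosmological type} ($r=r_c$).

Let $S\subset M_m$ be a bifurcation sphere, let $F\supset J^+(S)$ be an open set with $I^+(F)\subset F$, and let $\iota$ be a time-orientation preserving isometric embedding of $F$ into a globally hyperbolic spacetime $M$ of the same dimension. We call $E=\iota(J^+(S))$ an \emph{SdS black hole} or an \emph{SdS cosmological region} of mass $m$, according to the type of $S$. An SdS black hole thus comes with its whole interior, its complete event horizons, and the late part of the exterior on both sides, out to conformal infinity. An SdS cosmological region has its own future conformal infinity $\R\times\Sp$.

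These regions can be counted intrinsically. Put
\begin{align*}
\mathcal B(M)&=\{p:\text{every future timelike curve from $p$ has finite length}\},\\
\mathcal C(M)&=\{p:\text{every future timelike geodesic from $p$ is future complete}\}.
\end{align*}
The set $\mathcal B(M)$ is the black hole region: it consists of the events seen by no observer of infinite lifetime. By Lemma~\ref{lem:components}, every SdS black hole is a connected component of $\mathcal B(M)$, and every SdS cosmological region is a connected component of $\mathcal C(M)$. We obtain the following kinds of examples.
\begin{enumerate}
\item Arbitrarily small perturbations of a fixed spatially compact Nariai spacetime which contain any given finite sequence of black holes and cosmological regions.
\item Arbitrarily small perturbations of the same spacetime for which $\mathcal B(M)$ and $\mathcal C(M)$ both have infinitely many components.
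\item Data on an arbitrary closed manifold for which $\mathcal B(M)$ and $\mathcal C(M)$ both have infinitely many components.
\end{enumerate}

\subsection{Statements}

An initial data set $(g,K)$ is \emph{vacuum} if it is a zero of the constraint map
\[
\Phi(g,K)=\Big(R(g)+(\tr K)^2-|K|^2-2\Lambda,\ \ 2\dv\big(K-(\tr K)g\big)\Big).
\]
Our sign convention is that $K$ is positive on an expanding slice. A \emph{Killing initial data set} (KID) on a domain $\Omega$ is a pair $(N,Y)$, consisting of a function and a vector field, in the kernel of the formal adjoint $D\Phi^*$. We call it \emph{causal} if it is not identically zero and $N\geq|Y|$ at every point of $\Omega$. All of our gluing is done with the following statement, whose proof works for any value of $\Lambda$.

\begin{thm}\label{thm:glue}
Let $(W,g,K)$ be a smooth vacuum initial data set, and let $\Omega\Subset W$ be a connected open set with smooth boundary which carries no causal KID. For every integer $N_0\geq0$ there are $N_1$, $C$ and $\delta>0$ with the following property. Suppose that $(\widetilde g,\widetilde K)$ are smooth data on $W$ such that
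\begin{enumerate}
\item[(i)] $\Phi(\widetilde g,\widetilde K)=0$ on $W\setminus\Omega$,
\item[(ii)] $d:=\|(\widetilde g-g,\widetilde K-K)\|_{C^{N_1}(\overline\Omega)}<\delta$.
\end{enumerate}
Then there are smooth vacuum data $(\widehat g,\widehat K)$ on $W$, equal to $(\widetilde g,\widetilde K)$ on $W\setminus\Omega$, with
$\|(\widehat g-\widetilde g,\widehat K-\widetilde K)\|_{C^{N_0}(\overline\Omega)}\leq C\sqrt d$.
\end{thm}

For the main theorem, fix any $L>0$, and let $\T=\R/L\mathbb Z$ and $\Sigma=\{\tau=0\}=\T\times\Sp$. We measure spacetime tensors and their covariant derivatives with the Riemannian metric $\cos^{-2}\tau\,(d\tau^2+dx^2)+r_*^2\gS$, and write $\|\cdot\|_j$ for the resulting $C^j$ norm.

\begin{thm}\label{thm:main}
Let $I_1,I_2,\dots$ be a finite or infinite sequence of pairwise disjoint open arcs in $\T$ of length less than $1$, and let $I_k'\subset I_k$ be compact arcs. Assign to each $k$ one of the two types, black hole or cosmological. Let $N_0\geq1$ and $\varepsilon>0$. Then there are a smooth function $T:\T\to(1,\frac\pi2]$, with $T=\frac\pi2$ outside $\bigcup_kI_k$ and $T<\frac\pi2$ on each $I_k'$, and a smooth vacuum metric $\bg$ on
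\[
\D=\big\{(\tau,x):\ 0\leq\tau\leq T(x),\ \tau<\tfrac\pi2\big\}\times\Sp,
\]
with the following properties.
\begin{enumerate}
\item $\|\bg-\bg_*\|_{N_0}<\varepsilon$, and $\bg-\bg_*$ tends to zero uniformly, with each of its covariant derivatives, as $\tau\to\frac\pi2$.
\item $(\D,\bg)$ is contained in the maximal globally hyperbolic development $M$ of the data which $\bg$ induces on $\Sigma$.
\item $M$ contains pairwise disjoint SdS regions $E_k\subset I^+(\Sigma)$ of the assigned types, with masses satisfying $0<m_*-m_k<2^{-k}\varepsilon$. The region $E_k$ contains $\{\tau=T(x),\ x\in I_k'\}\times\Sp$.
\end{enumerate}
\end{thm}

Some comments on the scope of this theorem are in order.
\begin{itemize}
\item The initial data are $C^\infty$ on all of $\Sigma$, including at the accumulation points of the arcs, and can be placed in any $C^\infty$ neighborhood of the Nariai data. None of the regions $E_k$ meets the initial slice.
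\item The horizon radii tend to $r_*$. If there are infinitely many black holes among the $E_k$, their total horizon area is therefore infinite.
\item We do not describe all of $M$. There may be further black holes or expanding regions in the transition zones above $I_k\setminus I_k'$.
\end{itemize}

Choosing two arcs in each gap of a Cantor set gives the following.

\begin{cor}\label{cor:cantor}
Let $Z\subset\T$ be a Cantor set, possibly of positive measure. Every $C^\infty$ neighborhood of the Nariai data on $\Sigma$ contains vacuum data whose development has an SdS black hole and an SdS cosmological region above every gap of $Z$. The $\tau$-lines above $Z$ are timelike curves of infinite length, along which the metric converges to the Nariai metric.
\end{cor}

Further applications of Theorem~\ref{thm:glue}, in Section~\ref{sec:closed}, remove the restriction on the topology.

\begin{thm}\label{thm:closed}
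Every closed connected manifold of dimension $n\geq3$ carries smooth vacuum initial data with $\Lambda>0$ whose maximal globally hyperbolic development contains infinitely many pairwise disjoint SdS black holes and infinitely many pairwise disjoint SdS cosmological regions.
\end{thm}

\subsection{Motivation}\label{sec:motivation}

For asymptotically flat data, the final state conjecture predicts that a generic vacuum solution settles down to finitely many Kerr black holes. For $\Lambda>0$ and compact data, the corresponding picture has finitely many Kerr--de Sitter black holes, with de Sitter expansion away from them. Its ingredients are supported by the stability theorems of Friedrich \cite{Fr}, Hintz--Vasy \cite{HV} and Fournodavlos--Schlue \cite{FS}. One may ask whether the finiteness already follows from compactness and smoothness of the data.

This was studied by Dafermos--Rendall for the spherically symmetric Einstein--Vlasov system on $\mathbb S^1\times\mathbb S^2$. They proved that there are finitely many black holes and cosmological regions if all horizons satisfy certain non-extremality conditions \cite[Theorem 1.4]{DR}, and noted that their general description of the future boundary allows a non-discrete set of horizon endpoints. Our results show that finiteness fails for the vacuum equation, in every spatial topology. We make no claim about generic data. Rather, a finiteness statement for $\Lambda>0$ must include some genericity or non-extremality hypothesis.

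A second motivation is the instability of the Nariai spacetime. Homogeneous perturbations make the sphere factor either collapse or expand without bound. Using a semiclassical, spherically symmetric model, Bousso \cite{Bo} argued that fluctuations along the circle produce a necklace of black holes and de Sitter regions, and that repeated quantum nucleation produces infinitely many of them. In classical vacuum gravity, Birkhoff's theorem leaves only the periodic SdS necklace in spherical symmetry. Beyer \cite{Be1,Be2} asked whether inhomogeneous vacuum perturbations of Nariai data can produce arbitrarily complicated cosmological black hole spacetimes, with any number of black hole interiors and expanding regions. The numerical studies \cite{Be2,BEF} indicate that perturbations with Gowdy symmetry cannot. Theorem~\ref{thm:main} answers the question affirmatively, with perturbations which, unlike those in the Gowdy class, depend on $x$.

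\subsection{Many-black-hole spacetimes and gluing}

Quotients of $M_m$ have compact Cauchy surfaces and any finite number of black holes. Hintz \cite{Hi} glued finitely many Kerr--de Sitter black holes into a neighborhood of the conformal boundary of de Sitter space, subject to balance conditions. Static solutions with many horizons were recently found by Ozuch \cite{Oz}, LeFloch--Rozoy \cite{LR} and McCormick \cite{Mc}; these too have finitely many horizons in a compact region. The periodic ends of Chru\'sciel--Pollack \cite{CP} and Cortier \cite{Cor} contain infinitely many black holes, but on a noncompact slice. We know of no earlier example with infinitely many black holes and a compact Cauchy surface.

Localized gluing goes back to Corvino \cite{Co}, Corvino--Schoen \cite{CS} and Chru\'sciel--Delay \cite{CD}. In those works, one either assumes that there are no KIDs, or compensates for them by varying the parameters of one of the solutions. Neither option suits us, since the Nariai metric has many KIDs and we must keep it unchanged on one side. Czimek--Rodnianski \cite{CR} discovered that near Minkowski space the charges can instead be adjusted by the quadratic effect of high-frequency waves, subject to a positivity condition. Mao--Oh--Tao \cite{MOT} gave a spacelike proof using Bogovskii-type operators. Theorem~\ref{thm:glue} applies this idea on a general background, where the positivity condition disappears in the absence of causal KIDs.

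\subsection{Description of the proof}

To prove Theorem~\ref{thm:glue}, we first solve the constraints modulo a finite-dimensional cokernel of KIDs. We retain the freedom of adding a solution $v$ of the linearized constraints. Its second-order contribution to the cokernel is the quadratic form familiar from linearization instability \cite{FMM}. If $v$ oscillates rapidly in a direction $\omega$ near a point $y$, it acts as null dust (cf.\ \cite{Bu}), and its contribution approaches a negative multiple of the functional
\[
(N,Y)\mapsto N(y)-\langle Y(y),\omega\rangle .
\]
Without causal KIDs, the nonnegative combinations of these functionals fill the whole dual space. Brouwer's theorem then removes the error.

For Theorem~\ref{thm:main}, we use that SdS converges to Nariai as $m\to m_*$ \cite{GP}. An isometry of the Nariai metric squeezes the future boundary of an entire black hole into as short an arc as we like. The SdS data which determine this black hole then occupy a short interval on a late slice, and they are as close as we like to Nariai data. We glue them in across intervals longer than the diameter of the Nariai horizon, where there are no causal KIDs.

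As in \cite{ACP}, we perform one localized gluing at each of countably many sites, each with its own tolerance. There the sites escape to spatial infinity; here they escape to future infinity, and we evolve backwards to $\Sigma$ after each gluing. The backward evolutions overlap and interact, but each misses all the other gluing sites. We have no uniform control on the constants as the sites get later. None is needed, because $m_k$ is chosen last, after the $k$th site and all previous steps have been fixed.

\subsection{Outline of the paper}

Theorem~\ref{thm:glue} is proved in Section~\ref{sec:glue}, apart from a linear statement which we leave to Appendix~\ref{sec:linear}. Section~\ref{sec:sds} collects the properties of the two model spacetimes. Theorems~\ref{thm:main} and~\ref{thm:closed} are proved in Sections~\ref{sec:main} and~\ref{sec:closed}.

\section{Proof of Theorem \ref{thm:glue}}\label{sec:glue}

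\subsection{Preliminaries}

In this section, $\nabla$, the measure $dV$ and the $L^2(\Omega)$ pairing $\langle\cdot,\cdot\rangle_\Omega$ are those of the background metric $g$.

We recall some standard facts about KIDs \cite{Mo,BCS}. They are the normal and tangential parts of Killing fields of the development, and in particular
\begin{equation}\label{eq:kid}
2NK+\mathcal L_Yg=0 .
\end{equation}
The KID equations express all second derivatives of $(N,Y)$ linearly in terms of $(N,Y,\nabla N,\nabla Y)$. Hence a distributional KID on $\Omega$ is smooth up to the boundary, and it vanishes identically if it vanishes on an open subset.

We use variables in which the constraints are semilinear, a spatial analogue of those of Landau--Lifshitz \cite[\S96]{LL}. Given data $(g',K')$, let $\mu=dV_{g'}/dV$ and set
\[
G^{ij}=\mu^2g'^{ij},\qquad \Pi^{ij}=\mu\big(K'^{ij}-(\tr_{g'}K')g'^{ij}\big),
\]
with indices raised by $g'$. Since $\det(G^{ij}g_{jk})=\mu^{2n-2}$, the pair $U=(G,\Pi)$ determines $(g',K')$ smoothly and pointwise. Let $U_0$ correspond to $(g,K)$. Multiplying the two components of $\Phi(g',K')$ by $\mu^2$ and $\mu$ respectively gives
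\begin{equation}\label{eq:Psi}
\Psi(U)=\Big(\mu^2(R(g')-2\Lambda)-|\Pi|_{g'}^2+\frac{(\tr_{g'}\Pi)^2}{n-1},\ \ 2\nabla_j\Pi^{ij}+2\Gamma^i_{jk}\Pi^{jk}\Big),
\end{equation}
where $\Gamma$ is the difference of the connections of $g'$ and $g$. Second derivatives of $g'$ enter both $\mu^2R(g')$ and $-\nabla_i\nabla_jG^{ij}$ through the same expression, $\mu^2(g'^{ia}g'^{jb}-g'^{ij}g'^{ab})\nabla_i\nabla_jg'_{ab}$. Therefore
\begin{equation}\label{eq:semi}
\Psi(U)=\big(-\nabla_i\nabla_jG^{ij},\ 2\nabla_j\Pi^{ij}\big)+\mathcal N(G,\nabla G,\Pi),
\end{equation}
where $\mathcal N$ is a smooth function of the point and of its arguments.

Let $P=D\Psi(U_0)$. As $\Phi(g,K)=0$, the kernel of $P^*$ consists of the KIDs. Let $Q=\frac12D^2\Psi(U_0)$. By \eqref{eq:semi}, for a variation $v=(H,p)$ of $(G,\Pi)$, the expression $Q(v,v)$ is a pointwise quadratic form in $(H,\nabla H,p)$. For integers $s\geq0$, put
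\[
X^s=H_0^{s+2}(\Omega)\times H_0^{s+1}(\Omega),\qquad Y^s=H_0^s(\Omega),\qquad X^\infty=\bigcap_sX^s,
\]
with values in the appropriate bundles, so that $P:X^s\to Y^s$. Elements of $X^\infty$ extend smoothly by zero to $W$.

\subsection{The nonlinear projected problem}

The linear input is the following proposition, proved in Appendix~\ref{sec:linear}.

\begin{prop}\label{prop:linear}
There are a finite-dimensional space $\mathcal K$ of KIDs on $\Omega$, with basis $(\xi_a)$, sections $\zeta_a\in C_c^\infty(\Omega)$, and a linear operator $\mathcal S$ which is bounded from $Y^s$ to $X^s$ for every $s\geq0$, such that $P(X^0)$ is orthogonal to $\mathcal K$ and
\[
P\mathcal Sf=f-\sum_a\langle f,\xi_a\rangle_\Omega\,\zeta_a\qquad\text{for all }f\in Y^0 .
\]
\end{prop}

Fix a Euclidean norm on $\mathcal K^*$, and define $q(v,v')\in\mathcal K^*$ by $q(v,v')(\xi)=\langle Q(v,v'),\xi\rangle_\Omega$. Since KIDs are bounded, $q$ is a bounded bilinear map on $H^1\times L^2$.

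Fix an integer $s>N_0+\frac n2$ and let $N_1=s+3$. Let $U_0+w$ correspond to $(\widetilde g,\widetilde K)$, and write $\|w\|=\|w\|_{C^{N_1}(\overline\Omega)}$. For small $d$ we have $\|w\|\leq Cd$.

\begin{prop}\label{prop:proj}
Given $R_0\geq1$, there are $\epsilon_0,C>0$ such that the following holds for $0<\epsilon\leq\epsilon_0$ and $\|w\|\leq\epsilon^2$. For every $v\in X^\infty\cap\ker P$ with $\|v\|_{X^s}\leq R_0\epsilon$, there are $z\in X^\infty$ and $b\in\mathcal K^*$ with
\[
\Psi(U_0+w+z)=\sum_ab(\xi_a)\zeta_a,\qquad \|z\|_{X^s}\leq2R_0\epsilon,\qquad |b-q(v,v)|\leq C(\|w\|+\epsilon^3).
\]
Moreover, $b$ depends continuously on $v$ in the $X^s$ norm.
\end{prop}

\begin{proof}
Let $\mathcal E(z)=\Psi(U_0+w+z)-Pz$. By \eqref{eq:semi},
\[
\mathcal E(z)=\Psi(U_0+w)+\big[\mathcal N(U_0+w+z)-\mathcal N(U_0+w)-D\mathcal N(U_0)z\big].
\]
The first term is smooth and vanishes outside $\Omega$. The bracket also vanishes outside $\Omega$, and involves $z=(H,p)$ only through $(H,\nabla H,p)$. By the product and composition rules in Sobolev spaces, for $z$ small in $X^s$,
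\begin{equation}\label{eq:gain}
z\in X^{s'}\ \Longrightarrow\ \mathcal E(z)\in Y^{s'+1}\qquad\text{for every }s'\geq s.
\end{equation}
Taylor's theorem gives, for small $w$, $z$ and $z'$,
\begin{align*}
\|\mathcal E(z)-Q(z,z)\|_{Y^s}&\leq C\big(\|w\|+\|z\|_{X^s}^3\big),\\
\|\mathcal E(z)-\mathcal E(z')\|_{Y^s}&\leq C\big(\|w\|+\|z\|_{X^s}+\|z'\|_{X^s}\big)\|z-z'\|_{X^s}.
\end{align*}
For small $\epsilon$, the map $z\mapsto v-\mathcal S\mathcal E(z)$ is therefore a contraction of the ball of radius $2R_0\epsilon$ in $X^s$. Its fixed point $z$ depends continuously on $v$ and satisfies $\|z-v\|_{X^s}\leq C\epsilon^2$. By \eqref{eq:gain} and induction, $z\in X^\infty$. Finally,
\[
\Psi(U_0+w+z)=Pz+\mathcal E(z)=\mathcal E(z)-P\mathcal S\mathcal E(z),
\]
so we may take $b=\langle\mathcal E(z),\cdot\rangle_\Omega$.
\end{proof}

\subsection{High-frequency solutions of the linearized equation}

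\begin{lemma}\label{lem:osc}
Let $\varphi$ be a smooth function without critical points on a ball $B\Subset\Omega$, and let $\omega=\nabla\varphi/|\nabla\varphi|$. Let $A\in C_c^\infty(B)$ be a trace-free symmetric two-tensor with $A(\omega,\cdot)=0$, and define $e\in\mathcal K^*$ by
\begin{equation}\label{eq:e}
e(N,Y)=\frac14\int_B|\nabla\varphi|^2|A|^2\big(N-\langle Y,\omega\rangle\big)\,dV .
\end{equation}
There are $v^\lambda\in X^\infty\cap\ker P$ such that $q(v^\lambda,v^\lambda)\to-e$ as $\lambda\to\infty$. Moreover, $v^\lambda=\mathring v^\lambda+o(1)$ in $H^1\times L^2$, where $\mathring v^\lambda$ is supported in $B$ and bounded in $H^1\times L^2$.
\end{lemma}

\begin{proof}
Raising and lowering indices with $g$, set
\[
h=\lambda^{-1}A\cos(\lambda\varphi),\qquad p=\tfrac12|\nabla\varphi|A\sin(\lambda\varphi),\qquad \mathring v^\lambda=(-h,p).
\]
Because $A(\nabla\varphi,\cdot)=0$, both $\nabla_i\nabla_jh^{ij}$ and $\nabla_jp^{ij}$ are bounded uniformly in $\lambda\geq1$, and hence so is $P\mathring v^\lambda$. It tends to zero in distributions, and therefore weakly in $L^2$. Let $v^\lambda=\mathring v^\lambda-\mathcal SP\mathring v^\lambda$. By Proposition~\ref{prop:linear}, $v^\lambda\in X^\infty\cap\ker P$. The inclusion $X^0\subset H^1\times L^2$ is compact, so $v^\lambda-\mathring v^\lambda\to0$ in $H^1\times L^2$. It remains to find the limit of $q(\mathring v^\lambda,\mathring v^\lambda)$.

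Consider the curve $U_t$ with metric $g_t=g\exp(tg^{-1}h)$ and momentum $\Pi_0+tp$. Along it $\mu=1$, and $U_t=U_0+t\mathring v^\lambda+t^2z+O(t^3)$ with $z\in C_c^\infty(B)$. The coefficient of $t^2$ in $\Psi(U_t)$ is $Pz+Q(\mathring v^\lambda,\mathring v^\lambda)$, and $Pz$ is orthogonal to $\mathcal K$. We may thus compute $q(\mathring v^\lambda,\mathring v^\lambda)$ from this coefficient.

When $\mu=1$ we have $\Gamma^k_{kj}=0$, and the formula for the change of the Ricci tensor gives
\[
R(g_t)=g_t^{ij}\Ric(g)_{ij}-\nabla_i\nabla_jg_t^{ij}+g_t^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
The coefficient of $t$ in $\Gamma$ is
\[
\dot\Gamma^k_{ij}=-\tfrac12|\nabla\varphi|\sin(\lambda\varphi)\big(\omega_iA^k_j+\omega_jA^k_i-\omega^kA_{ij}\big)+O(\lambda^{-1}).
\]
Put $\varrho=|\nabla\varphi|^2|A|^2\sin^2(\lambda\varphi)$. Then $\tr p=0$, $|p|^2=\frac14\varrho$, and
\[
g^{ij}\dot\Gamma^k_{il}\dot\Gamma^l_{jk}=-\tfrac14\varrho+O(\lambda^{-1}),\qquad
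2\dot\Gamma^i_{jk}p^{jk}=\tfrac12\varrho\,\omega^i+O(\lambda^{-1}).
\]
Apart from the double divergence, every other term of order $t^2$ in \eqref{eq:Psi} contains an undifferentiated factor $h$, and is $O(\lambda^{-1})$. So the coefficient of $t^2$ in $\Psi(U_t)$ is
\[
\Big(-\tfrac12\nabla_i\nabla_j(h^{ik}h_k^j)-\tfrac12\varrho,\ \ \tfrac12\varrho\,\omega\Big)+O(\lambda^{-1}).
\]
Pair this with $(N,Y)$. The double divergence contributes $O(\lambda^{-2})$ after two integrations by parts, and $\sin^2(\lambda\varphi)$ converges weakly to $\frac12$. The limit is $-e(N,Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}

\begin{proof}
We may assume $\|w\|>0$. If $\mathcal K=\{0\}$, apply Proposition~\ref{prop:proj} with $v=0$ and $\epsilon=\|w\|^{1/2}$.

Otherwise, consider the functionals $(N,Y)\mapsto N(y)-\langle Y(y),\omega\rangle$ on $\mathcal K$, for $y\in\Omega$ and unit vectors $\omega\in T_y\Omega$. A nonzero KID on which they are all nonnegative would be causal. The convex cone which they generate thus lies in no half-space, so it is all of $\mathcal K^*$. Hence $0$ is an interior point of the convex hull of finitely many of them, corresponding to $(y_j,\omega_j)$, $1\leq j\leq\ell$.

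This property persists under small perturbations, so we may take the $y_j$ distinct. Choose small disjoint balls $B_j\ni y_j$, functions $\varphi_j$ with $\nabla\varphi_j(y_j)=\omega_j$, and tensors $A_j$ as in Lemma~\ref{lem:osc} with $\int|\nabla\varphi_j|^2|A_j|^2\,dV=4$. Such tensors exist since $n\geq3$. If the balls are small enough, the functionals $e_j$ given by \eqref{eq:e} still have $0$ in the interior of their convex hull.

It follows that $\sum c_je_j=0$ for some numbers $c_j>0$, and that there are linear functions $l_j$ on $\mathcal K^*$ with $\sum l_j(\eta)e_j=\eta$. On a small closed ball $\{|\eta|\leq\rho\}\subset\mathcal K^*$, define
\[
v(\eta)=\sum_j\big(c_j+l_j(\eta)\big)^{1/2}v_j^\lambda,
\]
with $v_j^\lambda$ from Lemma~\ref{lem:osc}. For $i\neq j$ we have $q(v_i^\lambda,v_j^\lambda)\to0$, because $B_i$ and $B_j$ are disjoint. Thus $q(v(\eta),v(\eta))\to-\eta$ uniformly. Fix $\lambda$ so that the difference is at most $\rho/2$, and then fix $R_0\geq1$ with $\|v(\eta)\|_{X^s}\leq R_0$. None of these choices depends on $w$.

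Apply Proposition~\ref{prop:proj} to $\epsilon v(\eta)$. The resulting continuous function $b(\eta)$ satisfies
\[
|\eta+\epsilon^{-2}b(\eta)|\leq\tfrac\rho2+C\big(\epsilon^{-2}\|w\|+\epsilon\big).
\]
Take $\epsilon=C'\|w\|^{1/2}$ with $C'$ large, and then take $\delta$ small. The right-hand side is then at most $\rho$. By Brouwer's theorem, $\eta\mapsto\eta+\epsilon^{-2}b(\eta)$ has a fixed point, at which $b=0$. The corresponding $U_0+w+z$ defines smooth vacuum data, and the estimate follows from $\|z\|_{X^s}\leq2R_0\epsilon$ and the Sobolev embedding.
\end{proof}

\section{Schwarzschild--de Sitter and its Nariai limit}\label{sec:sds}

In this section $x\in\R$. For $0<\sigma\leq\frac\pi2$, let $(g^\sigma,K^\sigma)$ be the data which $\bg_*$ induces on $\{\tau=\frac\pi2-\sigma\}=\R\times\Sp$. We use the null coordinates
\[
x_\pm=x\pm\big(\tfrac\pi2-\tau\big).
\]
Along future causal curves, $x_-$ is nondecreasing and $x_+$ is nonincreasing. The two-dimensional factor of $\bg_*$ is $dx_-dx_+/\sin^2\frac12(x_+-x_-)$. If $f:\R\to\R$ is a lift of an orientation preserving M\"obius transformation of the circle $\R/2\pi\mathbb Z$, then
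\begin{equation}\label{eq:mobius}
(x_-,x_+)\mapsto(f(x_-),f(x_+))
\end{equation}
is an isometry. Accordingly, the Killing fields of this factor, on any connected open set, are
\begin{equation}\label{eq:killing}
\phi(x_-)\,\partial_{x_-}+\phi(x_+)\,\partial_{x_+},\qquad \phi\in\operatorname{span}\{1,\cos,\sin\}.
\end{equation}

We begin with the data which will be glued in.

\begin{lemma}\label{lem:template}
Let $x_1\leq x_2$ and $0<\sigma<\frac\pi2$, with $x_2-x_1+2\sigma<2\pi$, and fix one of the two types. For $m<m_*$ close to $m_*$, there are a bifurcation sphere $S\subset M_m$ of that type and a spacelike Cauchy surface $\R\times\Sp\subset M_m$, with induced data $(g_m,K_m)$, such that:
\begin{enumerate}
\item[(a)] $(g_m,K_m)\to(g^\sigma,K^\sigma)$ in $C^\infty$ as $m\to m_*$;
\item[(b)] $J^+(S)$ meets the Cauchy surface in $[x_1,x_2]\times\Sp$;
\item[(c)] the domain of dependence of $(x_1-3\sigma,x_2+3\sigma)\times\Sp$ contains an open set $F\supset J^+(S)$ with $I^+(F)\subset F$.
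\end{enumerate}
\end{lemma}

\begin{proof}
A time-symmetric Cauchy surface of $M_m$ has metric $ds^2+r(s)^2\gS$, where $r''=\frac12V_m'(r)$ and $r$ oscillates between $r_b$ and $r_c$ with some period $L_m$. As $m\to m_*$, both $r_b$ and $r_c$ tend to $r_*$, and $V_m''\to-2$ uniformly between them. Hence $L_m\to2\pi$ and $r\to r_*$ in $C^\infty$. Place $S$ at $s=0$, and put $\tau=0$ and $x=2\pi s/L_m$ on this surface. Extend $\tau$ and $x$ by requiring $x\pm\tau$ to be constant along the two families of radial null curves.

In these coordinates the quotient $M_m/O(n)$ is the usual Penrose diagram $\{|\tau|<T_m(x)\}$. The function $T_m$ is continuous and $2\pi$-periodic, and its graph is acausal. The graph passes through the timelike infinities $\tau=\frac\pi2$, $x\in\frac\pi2+\pi\mathbb Z$, and $r$ tends to $0$ or $\infty$ at its other points. The metric is $e^{2a}(-d\tau^2+dx^2)+r^2\gS$, where
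\[
(-\partial_\tau^2+\partial_x^2)\,r=e^{2a}V_m'(r),\qquad(-\partial_\tau^2+\partial_x^2)\,a=\tfrac12e^{2a}V_m''(r).
\]
(These equations are invariant under changes of null coordinates, and are immediate in tortoise coordinates, where $e^{2a}=V_m$.) On $\tau=0$ we have $a=\log(L_m/2\pi)$ and $\partial_\tau r=\partial_\tau a=0$. The Cauchy data thus converge smoothly to those of the solution $(r,a)=(r_*,-\log\cos\tau)$ with $m=m_*$. By continuous dependence for this semilinear system, every strip $|\tau|\leq\tau_0<\frac\pi2$ lies in the diagram for $m$ close to $m_*$, and the metric converges to $\bg_*$ on it in $C^\infty$.

Let $\alpha=x_1-\sigma$ and $\beta=x_2+\sigma$. Change coordinates by a map \eqref{eq:mobius} with $f(-\frac\pi2)=\alpha$ and $f(\frac\pi2)=\beta$. This map is a diffeomorphism of the plane which commutes with $x\mapsto x+2\pi$ and preserves $\bg_*$. The convergence on strips therefore still holds in the new coordinates. For $m$ close to $m_*$, the line $\tau=\frac\pi2-\sigma$ gives a Cauchy surface satisfying (a). Moreover $J^+(S)=\{x_-\geq\alpha,\ x_+\leq\beta\}$, which gives (b).

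The future boundary is now a graph $x_+=\vartheta(x_-)$, where $\vartheta$ is an increasing homeomorphism fixing $\alpha$ and $\beta$, and $x_+>\vartheta(x_-)$ on $M_m$. Let
\[
F=\{x_->\alpha-\nu,\ x_+<\beta+\nu\}\subset M_m .
\]
On $F$ we have $x_+>\vartheta(\alpha-\nu)$ and $x_-<\vartheta^{-1}(\beta+\nu)$. For small $\nu>0$, both $x_-$ and $x_+$ thus lie in $(\alpha-\sigma,\beta+\sigma)$. A causal curve through a point with coordinates $(x_-,x_+)$ meets the Cauchy surface at a value of $x$ between $x_-+\sigma$ and $x_+-\sigma$. For points of $F$, this value lies in $(\alpha-2\sigma,\beta+2\sigma)$, which proves (c).
\end{proof}

Next we verify the hypothesis of Theorem~\ref{thm:glue} in the two situations where we use it. The integral identity in the second part is the one used by Mars--Senovilla \cite{MS}.

\begin{lemma}\label{lem:nokid}
A connected domain $\Omega$ in a vacuum initial data set carries no causal KID in each of the following cases.
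\begin{enumerate}
\item[(a)] The data are $(g^\sigma,K^\sigma)$, and $\Omega=(x_1,x_2)\times\Sp$ with $x_2-x_1>2\sigma$.
\item[(b)] $\Omega$ contains a closed two-sided hypersurface $\Gamma$ whose mean curvature $H_\Gamma$ satisfies $\tr_\Gamma K>|H_\Gamma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Averaging a causal KID over $O(n)$ preserves the inequality $N\geq|Y|$ and leaves $N\not\equiv0$. We may therefore assume that it is $O(n)$-invariant. The corresponding Killing field is then of the form \eqref{eq:killing}. Since it is future causal or zero at each point of $\Omega$, we have $\phi\geq0$ on $(x_1-\sigma,x_2-\sigma)$ and $\phi\leq0$ on $(x_1+\sigma,x_2+\sigma)$. These intervals overlap, so $\phi\equiv0$, a contradiction.

(b) Suppose $N\geq|Y|$, and let $\nu$ be the unit normal of $\Gamma$. Tracing \eqref{eq:kid} over $\Gamma$ and integrating gives
\[
0=\int_\Gamma\big(N\tr_\Gamma K+H_\Gamma\langle Y,\nu\rangle\big)\geq\int_\Gamma N\big(\tr_\Gamma K-|H_\Gamma|\big).
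\]
Hence $(N,Y)$ vanishes on $\Gamma$. The same applies to nearby parallel hypersurfaces, so $(N,Y)$ vanishes on an open set, and thus identically.
\end{proof}

Finally we justify our way of counting.

\begin{lemma}\label{lem:components}
In a smooth globally hyperbolic spacetime $M$, every SdS black hole is a connected component of $\mathcal B(M)$, and every SdS cosmological region is a connected component of $\mathcal C(M)$.
\end{lemma}

\begin{proof}
Let $\iota:F\to M$ and $S$ be as in the definition. We claim that $I^+(\iota(F))\subset\iota(F)$. Any point of $I^+(\iota(p))$, $p\in F$, is the endpoint of a timelike geodesic $\gamma:[0,1]\to M$ from $\iota(p)$. The corresponding future geodesic from $p$ in $M_m$ stays in $F$, and $\iota$ maps it onto $\gamma$ for as long as both are defined. If it were not defined on $[0,1]$, then $r$ would tend to $0$ along it, as it does along every incomplete timelike geodesic of $M_m$. The Kretschmann scalar would then be unbounded on $\gamma([0,1])$, which is impossible. This proves the claim.

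Consequently $\mathcal B(M)\cap\iota(F)=\iota(\mathcal B(M_m)\cap F)$, and likewise for $\mathcal C$. Also $E=\iota(J^+(S))$ equals $J^+(\iota(S))$, which is closed and connected. Now $\mathcal B(M_m)$ is the locally finite disjoint union of the causal futures of the bifurcation spheres of black hole type, and $\mathcal C(M_m)$ is the analogous union for the cosmological type. Since $\iota(F)$ is open, $E$ is a relatively open subset of $\mathcal B(M)$ or of $\mathcal C(M)$, according to its type. It is therefore a component.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need the following standard results on the Cauchy problem; see \cite{CBG}, \cite[Chapter 7]{HE} and \cite[Chapter VI]{CB}. By a \emph{vacuum slab} we mean a smooth vacuum metric on $[0,1]\times\Sigma$, with $\Sigma$ closed, for which the slices $\{t\}\times\Sigma$ are spacelike.

\begin{prop}\label{prop:cauchy}
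\leavevmode
\begin{enumerate}
\item[(a)] Let $\bg$ be a vacuum slab, and let $j\geq0$ and $\epsilon>0$. There is a $C^\infty$ neighborhood of the data on its future boundary such that every vacuum data set in it is induced by a smooth vacuum metric $\bg'$ on the slab with $\|\bg'-\bg\|_{C^j}<\epsilon$. If the two data sets agree outside a closed set $A$, we can take $\bg'=\bg$ outside $J^-_{\bg}(A)$.
\item[(b)] A vacuum slab embeds uniquely in the maximal development of the data on its past boundary, and its future boundary is a Cauchy surface there.
\item[(c)] Let $O$ be an open subset of a spacelike Cauchy surface in a maximal vacuum development. Then the domain of dependence $D(O)$ is the maximal development of the data on $O$.
\end{enumerate}
\end{prop}

In (a) one uses the wave map gauge with target $\bg$, and keeps the lapse and shift on the boundary unchanged. The difference $\bg'-\bg$ then satisfies a linear homogeneous wave equation with principal part $\Box_{\bg}$, and its Cauchy data are supported in $A$.

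\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $\varepsilon$ so that, for every metric with $\|\bg-\bg_*\|_0\leq\varepsilon$,
\begin{equation}\label{eq:cones}
\begin{gathered}
\text{future causal vectors satisfy }d\tau>0\text{ and }|dx|\leq2\,d\tau,\\
\text{and }\partial_\tau+c\,\partial_x\text{ is timelike for }|c|\leq\tfrac12 .
\end{gathered}
\end{equation}
In particular, graphs over $\T$ of slope at most $\frac14$ are spacelike.

\emph{Step 1: the gluing sites.} Choose $\psi_k\in C_c^\infty(I_k;[0,1])$ equal to $1$ near $I_k'$. Choose $0<\sigma_k\leq2^{-k}$ so small that $\sigma_k\|\psi_k\|_{C^k}\leq2^{-k-2}$, and that $\psi_k=1$ near the closed $6\sigma_k$-neighborhood $I_k''$ of $I_k'$. Set
\[
T=\frac\pi2-\sum_k\sigma_k\psi_k,\qquad \tau_k=\frac\pi2-\sigma_k,\qquad A_k=\{\tau_k\}\times I_k''\times\Sp .
\]
Then $T$ is smooth, $T>1$ and $|T'|\leq\frac14$. The sets $A_k$ are disjoint and lie in the graph of $T$. Let $O_k\subset A_k$ be the part lying over the open $3\sigma_k$-neighborhood of $I_k'$.

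For $0<\nu<\frac12$, choose a smooth function $\chi_\nu$ with $0\leq\chi_\nu'\leq1$, $\chi_\nu(t)=t$ for $t\leq\frac\pi2-\nu$, and $\chi_\nu(\frac\pi2)<\frac\pi2$. Let
\[
\D^\nu=\{0\leq\tau\leq\chi_\nu(T(x))\}\times\Sp,
\]
and let $\Sigma^\nu$ be its future boundary. The set $\D^\nu\subset\D$ is compact and contains $\D\cap\{\tau\leq\frac\pi2-\nu\}$. It is foliated by the graphs $\tau=t\chi_\nu(T(x))$, $0\leq t\leq1$, so it is a vacuum slab for every vacuum metric satisfying \eqref{eq:cones}. If $\nu<\sigma_k$, then $\Sigma^\nu$ agrees with the graph of $T$ near $A_k$.

Consider the compact sets
\[
C_k=\big\{0\leq\tau\leq\tau_k-\tfrac12\dist(x,I_k'')\big\}\times\Sp .
\]
Under \eqref{eq:cones}, the causal past of $A_k$ in $\D$ lies in $C_k$. For $\nu<\sigma_k$ we have
\[
T(x)\geq\chi_\nu(T(x))\geq\tau_k-\tfrac14\dist(x,I_k'').
\]
Thus $C_k$ meets $\Sigma^\nu$, and the graph of $T$, only in $A_k$. It follows that $\D^\nu$ is a neighborhood of $C_k$ in $\D$, and that
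\begin{equation}\label{eq:miss}
C_k\cap A_j=\varnothing\qquad\text{for }j\neq k .
\end{equation}

\emph{Step 2: gluing at one site.} Fix $k$, and write $I_k'=[x_1,x_2]$ and $\sigma=\sigma_k$. Let $(g_m,K_m)$ be given by Lemma~\ref{lem:template} for the type assigned to $k$. Using a fixed cutoff function, interpolate between $(g_m,K_m)$ on $[x_1-4\sigma,x_2+4\sigma]$ and $(g^\sigma,K^\sigma)$ outside $(x_1-5\sigma,x_2+5\sigma)$. The result converges smoothly to $(g^\sigma,K^\sigma)$ as $m\to m_*$. By Lemma~\ref{lem:nokid}(a), we can apply Theorem~\ref{thm:glue} with background $(g^\sigma,K^\sigma)$ to each of the domains
\[
(x_1-6\sigma,x_1-3\sigma)\times\Sp,\qquad(x_2+3\sigma,x_2+6\sigma)\times\Sp .
\]
Hence, given any $C^\infty$ neighborhood of $(g^\sigma,K^\sigma)$, for all $m$ close enough to $m_*$ it contains vacuum data which equal $(g_m,K_m)$ on $O_k$ and $(g^\sigma,K^\sigma)$ outside $A_k$.

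\emph{Step 3: the induction.} Starting from $\bg_0=\bg_*$, we construct smooth vacuum metrics $\bg_k$ on $\D$, and masses $m_k$ with $0<m_*-m_k<2^{-k}\varepsilon$, such that
\begin{equation}\label{eq:ind}
\operatorname{supp}(\bg_k-\bg_{k-1})\subset C_k,\qquad\|\bg_k-\bg_{k-1}\|_{N_0+k}<2^{-k}\varepsilon,
\end{equation}
and such that $\bg_k$ induces on $O_k$ the data of Step 2 with $m=m_k$.

Suppose that $\bg_{k-1}$ has been constructed. It satisfies \eqref{eq:cones}, and by \eqref{eq:miss} it equals $\bg_*$ near $A_k$. Fix $\nu<\sigma_k$. Using Step 2, modify within $A_k$ the data which $\bg_{k-1}$ induces on $\Sigma^\nu$. If $m_k$ is close enough to $m_*$, then Proposition~\ref{prop:cauchy}(a), applied to $(\D^\nu,\bg_{k-1})$, gives a vacuum metric $\bg_k$ on $\D^\nu$ which induces the modified data and satisfies \eqref{eq:ind}. Since $\D^\nu$ is a neighborhood of $C_k$, this metric extends smoothly by $\bg_{k-1}$ to $\D$. This completes the induction.

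By \eqref{eq:ind}, the series $\sum_k(\bg_k-\bg_{k-1})$ converges in every norm $\|\cdot\|_j$. The limit $\bg$ of the $\bg_k$ is thus a smooth vacuum metric with $\|\bg-\bg_*\|_{N_0}<\varepsilon$. Each term of the series has compact support, which gives the decay in (1). By Proposition~\ref{prop:cauchy}(b), each $(\D^\nu,\bg)$ embeds in $M$, with $\Sigma^\nu$ a Cauchy surface. The embeddings agree on overlaps, since they are isometric and agree to first order along $\Sigma$. This proves (2).

\emph{Step 4: the regions $E_k$.} By \eqref{eq:miss}, $\bg$ and $\bg_k$ agree to infinite order on $A_k$. So $\bg$ induces the SdS data of mass $m_k$ on $O_k$, which is an open subset of the Cauchy surface $\Sigma^\nu$ for $\nu<\sigma_k$. Let $S_k$ and $F_k$ be as in Lemma~\ref{lem:template}. By part (c) of that lemma and Proposition~\ref{prop:cauchy}(c), there is a time-orientation preserving isometric embedding
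\[
\iota_k:F_k\to D(O_k)\subset M .
\]
Then $E_k=\iota_k(J^+(S_k))$ is an SdS region of the assigned type. It contains $\{\tau_k\}\times I_k'\times\Sp$ by Lemma~\ref{lem:template}(b). For $j\neq k$, the sets $O_j$ and $O_k$ are disjoint subsets of a common Cauchy surface, so $D(O_j)$ and $D(O_k)$ are disjoint.

It remains to show that $E_k\subset I^+(\Sigma)$. If not, then $E_k=J^+(\iota_k(S_k))$ contains a point $(0,x_0,\theta_0)\in\Sigma$. For $|c|\leq\frac12$, the curve $\tau\mapsto(\tau,x_0+c\tau,\theta_0)$ is timelike. As it starts in $D(O_k)$, it must reach $\Sigma^\nu$ within $O_k$. Hence $x_0+c\tau_k\in I_k$ for all $|c|\leq\frac12$. This is impossible, because $\tau_k>1$ and $I_k$ is an arc of length less than $1$.
\end{proof}

\begin{remark}\label{rmk:support}
The set $C_k\cap\Sigma$ lies over the $\pi$-neighborhood of $I_k$. The data on $\Sigma$ therefore agree with the Nariai data at distance more than $\pi$ from $\bigcup_kI_k$. Moreover, if $O\subset\Sigma$ is an open set containing all points within that distance, then $\iota_k(F_k)\subset D(O_k)\subset D(O)$ for every $k$.
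\end{remark}

\section{Vacuum initial data on an arbitrary closed manifold}\label{sec:closed}

By Remark~\ref{rmk:support}, it suffices to find vacuum data on the given manifold which contain a long piece of the Nariai cylinder $(dx^2+r_*^2\gS,\,0)$. We pass to this cylinder from de Sitter data through the \emph{homogeneous} data on $\R\times\Sp$,
\begin{equation}\label{eq:hom}
g=dx^2+r^2\gS,\qquad K=\kappa_1\,dx^2+\kappa_2\,r^2\gS,
\end{equation}
where $r$, $\kappa_1$ and $\kappa_2$ are constants. Here $K$ is parallel, so the constraints reduce to
\begin{equation}\label{eq:homc}
\frac{n-2}{r^2}=1-2\kappa_1\kappa_2-(n-2)\kappa_2^2 .
\end{equation}
We say that two homogeneous vacuum data sets can be \emph{joined} if some smooth vacuum data set on $\R\times\Sp$ equals the first for $x\ll0$ and the second for $x\gg0$. Since the data \eqref{eq:hom} are invariant under translations and reflections in $x$, this is an equivalence relation.

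\begin{lemma}\label{lem:join}
Every homogeneous vacuum data set with $\kappa_2>0$ can be joined to the Nariai cylinder.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$, replace $(\kappa_1,\kappa_2)$ by $(t\kappa_1,t\kappa_2)$, and define $r$ by \eqref{eq:homc}. The right-hand side is affine in $t^2$ and positive at $t=0$ and $t=1$, so this gives a continuous path of vacuum data, starting at the Nariai cylinder. The domain $(0,4)\times\Sp$ carries no causal KID for any $t$. For $t=0$ this is Lemma~\ref{lem:nokid}(a) with $\sigma=\frac\pi2$. For $t>0$ it is Lemma~\ref{lem:nokid}(b), applied to a sphere $\{x\}\times\Sp$. By interpolation and Theorem~\ref{thm:glue}, the data with parameter $t$ can be joined to those with any nearby parameter. The equivalence classes in $[0,1]$ are thus open, so there is only one.
\end{proof}

\begin{lemma}\label{lem:end}
Let $X$ be a closed connected manifold of dimension $n\geq3$, and let $o\in X$. Then $X\setminus\{o\}$ carries smooth vacuum data for which a punctured neighborhood of $o$ is a half-infinite Nariai cylinder.
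\end{lemma}

\begin{proof}
By a theorem of Aubin \cite{Au}, $X$ has a metric $\gamma$ with $R(\gamma)=-1$. For $\lambda>0$, define $c_\lambda>0$ by $n(n-1)c_\lambda^2=n-1+\lambda^{-2}$. Then $(\lambda^2\gamma,\,c_\lambda\lambda^2\gamma)$ is vacuum. In normal coordinates $y$ for $\lambda^2\gamma$ at $o$, these data converge smoothly on compact sets, as $\lambda\to\infty$, to $(dy^2,\,dy^2/\sqrt n)$. The limit is induced on the slice $\eta=-\sqrt n$ by the de Sitter metric
\[
n\,\eta^{-2}(-d\eta^2+dy^2),\qquad\eta<0 .
\]
On this slice, the round spheres of radius greater than $\sqrt n$ satisfy the condition of Lemma~\ref{lem:nokid}(b). For large $\lambda$ we can thus interpolate and apply Theorem~\ref{thm:glue} on $\{4\sqrt n<|y|<5\sqrt n\}$. This gives vacuum data on $X$ which equal the de Sitter data on $\{|y|\leq4\sqrt n\}$.

Choose a smooth positive function $\phi$ on $(0,\infty)$ with $|\phi'|<1$, $\phi(\rho)=\rho/2$ for $\rho\leq\sqrt n$, and $\phi(\rho)=\sqrt n$ for $\rho\geq3\sqrt n$. On $\{0<|y|\leq4\sqrt n\}$, replace the data by those induced on the spacelike graph $\eta=-\phi(|y|)$ in de Sitter space. Near $y=0$ this graph is a cone, invariant under $O(n)$ and under the dilations of $(\eta,y)$, which are isometries. Its data therefore have the form \eqref{eq:hom}, with $x=\sqrt{3n}\,\log|y|$. The area radius $\sqrt n\,|y|/|\eta|$ is constant on the cone and has positive derivative along its future normal, so $\kappa_2>0$. Lemma~\ref{lem:join} now lets us replace the end by a Nariai end.
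\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Apply Lemma~\ref{lem:end} to the given manifold $X$ and to $\mathbb S^n$. Cut off the two cylindrical ends far out and identify the boundary spheres by an isometry. This gives smooth vacuum data on $X\#\mathbb S^n\cong X$ containing a Nariai cylinder, which we may take to be $[-6,7]\times\Sp$.

Apply Theorem~\ref{thm:main} with $L=20$, $I_k=(2^{-k},2^{1-k})$, and alternating types. By Remark~\ref{rmk:support}, the resulting data equal the Nariai data outside $[-4,5]\times\Sp$, and every $\iota_k(F_k)$ lies in the domain of dependence of $O=(-5,6)\times\Sp$. Substitute these data on $O$ into the cylinder in $X$. The result is a smooth vacuum data set on $X$. By Proposition~\ref{prop:cauchy}(c), its maximal development contains an isometric copy of $D(O)$, and hence all of the regions $E_k$.
\end{proof}

\appendix

\section{On the proof of Proposition \ref{prop:linear}}\label{sec:linear}

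Solution operators of this kind were constructed at the Euclidean data in \cite{MOT}, and in great generality by Isett--Mao--Oh--Tao \cite{IMOT}. We derive the version that we need from the classical operator of Bogovskii \cite{Bog,CM}, which has the following properties. Let $D\subset\R^n$ be a bounded convex open set, and let $\theta\in C_c^\infty(D)$ have integral $1$. There are linear operators $B^1,\dots,B^n$, bounded from $H_0^s(D)$ to $H_0^{s+1}(D)$ for every integer $s\geq0$, such that
\[
\partial_jB^jf=f-\theta\int_Df .
\]

\subsection{The Euclidean principal part}

We write $\equiv$ for equality modulo finite rank operators which are bounded on $L^2(D)$ and have range in $C_c^\infty(D)$. Given a function $f^0$ and a vector field $f^i$ in $H_0^s(D)$, put
\[
a^{ij}=B^jf^i,\qquad c^{ikj}=B^j(a^{ik}-a^{ki}),
\]
and define symmetric tensors $H\in H_0^{s+2}(D)$ and $p\in H_0^{s+1}(D)$ by
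\[
H^{ij}=-\tfrac12(B^iB^j+B^jB^i)f^0,\qquad 4p^{ij}=a^{ij}+a^{ji}+\partial_k(c^{ikj}+c^{jki}).
\]
The second formula is Belinfante's symmetrization. Clearly $-\partial_i\partial_jH^{ij}\equiv f^0$. Since $c^{jki}$ is antisymmetric in $j$ and $k$, we have $\partial_j\partial_kc^{jki}=0$, and so
\[
4\partial_jp^{ij}\equiv\partial_j(a^{ij}+a^{ji})+\partial_k(a^{ik}-a^{ki})=2\partial_ja^{ij}\equiv2f^i .
\]

\subsection{A parametrix}

Cover $\overline\Omega$ by finitely many coordinate balls, each relatively compact in its chart, whose intersections with $\Omega$ are balls or half-balls. Decompose $f\in Y^s$ with a subordinate partition of unity, apply the preceding construction to each piece, extend by zero, and sum. This defines an operator $\mathcal S_0$ which is bounded from $Y^s$ to $X^s$ for every $s$. By \eqref{eq:semi}, in each chart $P(H,p)$ differs from $(-\partial_i\partial_jH^{ij},2\partial_jp^{ij})$ by an expression linear in $(H,\partial H,p)$. Hence
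\[
P\mathcal S_0=I+\mathcal R,\qquad\mathcal R:Y^s\to Y^{s+1}\text{ bounded for every }s\geq0 .
\]
In particular $I+\mathcal R$ is Fredholm on $Y^0=L^2(\Omega)$. The space $P(X^0)$ contains its range, and so is closed and of finite codimension. Let $\mathcal K$ be the orthogonal complement of $P(X^0)$. Its elements satisfy $P^*\xi=0$ in the sense of distributions, so they are KIDs.

\subsection{The finite rank correction}

Choose a basis $(\xi_a)$ of $\mathcal K$, and $\zeta_a\in C_c^\infty(\Omega)$ with $\langle\zeta_a,\xi_{a'}\rangle_\Omega=\delta_{aa'}$. Since $C_c^\infty(\Omega)$ is dense in $X^0$, there are finitely many $z_l\in C_c^\infty(\Omega)$ such that the $Pz_l$ form a basis of a complement of $(I+\mathcal R)Y^0$ in $P(X^0)$. For $f\in Y^0$ we can then write uniquely
\[
f-\sum_a\langle f,\xi_a\rangle_\Omega\,\zeta_a=(I+\mathcal R)\mathcal Tf+\sum_lc_l(f)\,Pz_l,\qquad\mathcal Tf\perp\ker(I+\mathcal R).
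\]
The maps $\mathcal T$ and $c_l$ are linear and bounded on $Y^0$. By this identity, $\mathcal T$ differs from $I-\mathcal R\mathcal T$ by a bounded finite rank operator with range in $C_c^\infty(\Omega)$. By induction on $s$, it is bounded on every $Y^s$. The operator
\[
\mathcal Sf=\mathcal S_0\mathcal Tf+\sum_lc_l(f)\,z_l
\]
has the required properties. \qed

\end{document}
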